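\documentclass[10pt]{article}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{parskip}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\PSPA}{\textnormal{\texttt{PSPA}}}

\title{Assumption-Lean and Efficient Post-Prediction Inference\\ for Every Test and Every Estimator}
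\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Machine learning predictions are widely used to supplement scarce gold-standard labels. For asymptotically linear estimators, it is well understood how many labels they can replace. We answer this question for arbitrary tests and estimators, at finite sample size and with constants that depend on neither the dimension nor the task. Given $n$ labels and $N$ further predictions whose uniform $R^2$ is $r^2$, we lift any procedure designed for $n/\{1-r^2N/(n+N)\}$ labels to the post-prediction data. A lifted estimator has the same bias for every predictor, and has no larger variance when the stated accuracy holds. A lifted test keeps its finite-sample level for every predictor and has nearly the same power. For tests, the law of the gold-standard data must lie in a fixed neighborhood of a reference law, a restriction that we show is necessary. We also identify the efficiency bound for all such tasks at once. Near any joint law, predictions from an untrusted model are equivalent to labels that have passed a geometric number of times back and forth through a trusted one. For binary outcomes, the number of labels displayed above is therefore sharp for every test and every squared-error problem.
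\end{abstract}

\section{Introduction}

In many studies the variable of scientific interest is measured on a small part of the sample, while a machine learning (ML) prediction of it is available for everyone. Gene expression in inaccessible tissues and human ratings of language models are two examples. Treating the predictions as measurements invalidates the analysis. Prediction-powered inference \citep{angelopoulos2023a} removes the bias by using the labeled units, and \PSPA~\citep{miao2023} and \texttt{PPI++} \citep{angelopoulos2023b} weight this correction to reduce variance. With $n$ labeled units, $N$ unlabeled units and a prediction whose squared correlation with the outcome is $r^2$, the weighted estimator of a mean is as precise as the average of
\begin{equation}\label{eq:ess}
m=\frac{n}{1-r^2N/(n+N)}
\end{equation}
gold-standard labels.

Formula~\eqref{eq:ess} comes from a variance calculation for an average. Much of what scientists do is not governed by such a calculation. They scan many genes for a few signals, select variables, compare distributions over many categories, and estimate curves. The best procedures for these tasks are not asymptotically linear, and some work only above a sample size threshold. This raises two questions. Can predictions that nobody trusts take an arbitrary analysis from $n$ labels to $m$? Can any analysis gain more?

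We answer both with a construction that we call \emph{lifting}. It takes a supervised procedure as a black box and returns a procedure for the post-prediction data, with two properties.
\begin{itemize}
\item \underline{Assumption-Lean}: However wrong the predictor is, lifting preserves the expectation of an estimator and does not increase the size of a test. Both statements are exact at every sample size.
\item \underline{Efficient}: When the predictor is accurate, the lifted procedure performs as the original does on the larger labeled sample. Lifting attains an efficiency bound that holds for all tests and all squared-error problems simultaneously.
\end{itemize}
For estimators there is no restriction on the model. For tests, the density of the gold-standard data relative to a reference law must be uniformly close to one. This condition does not involve the predictor. The neighborhood need not shrink as the sample size or the dimension grows, and its center can come from a pilot sample.

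We make three contributions. (i) We lift every estimator (Theorem~\ref{thm:est}) and every test or confidence set (Theorem~\ref{thm:test}). (ii) We eliminate the unknown predictor from the problem: for these tasks, post-prediction data are equivalent to an explicit experiment with known noise (Theorem~\ref{thm:relay}). This gives a ceiling on what any method can gain, which is attained for binary outcomes. (iii) We adapt to unknown prediction accuracy and show that the neighborhood condition cannot be removed.

Section~\ref{sec:problem} sets up the problem and reviews earlier work. Section~\ref{sec:lift} defines lifting and states its guarantees, and Section~\ref{sec:bound} gives the efficiency bound. Section~\ref{sec:ext} contains extensions, Section~\ref{sec:compare} a comparison with prediction-powered e-values, and Section~\ref{sec:disc} a discussion. All proofs are in the appendix.

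\section{Problem Formulation}\label{sec:problem}

Each of $M$ independent units has a gold-standard record $Y\in\cY$ and a cheap record $Z$, both in standard Borel spaces. The gold-standard record may contain outcomes and covariates. The cheap record contains the predictions and whatever else is always observed. Write $J$ for the law of $(Y,Z)$ and $P$ for the law of $Y$. Scientific questions concern $P$ only. ``For every predictor'' means for every $J$ with marginal $P$.

Each unit is labeled independently with known probability $\pi\in(0,1)$. We observe $O_i=(R_i,R_iY_i,Z_i)$, where $R_i$ is the labeling indicator, and write $\lambda_J$ for the law of $O_i$. The expected numbers of labeled and unlabeled units are $n=\pi M$ and $N=(1-\pi)M$.

Our comparator is the \emph{$q$-benchmark}, a study with no predictions and $m=qM$ expected labels. In it we observe $G_i=Y_i$ with probability $q$ and $G_i=\emptyset$ otherwise, so $G_i$ has law $\mu_{q,P}=qP+(1-q)\delta_\emptyset$. The $\pi$-benchmark is the classical analysis of the labeled data. An \emph{estimator} is a bounded measurable function of the data with values in a separable Hilbert space, and $\Var(T)=\E\|T-\E T\|^2$. A \emph{test} is a measurable function with values in $[0,1]$, the probability of rejection. We write $\mu f=\int f\,d\mu$.

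\begin{remark}[Covariates and non-identical units]\label{rem:units}
Our proofs treat one unit at a time. All laws, kernels and benchmark probabilities may therefore depend on $i$, provided that each hypothesis is imposed on each unit. In particular, we may condition on covariates that are always observed.
\end{remark}

\begin{remark}[Fixed sample sizes]
Suppose exactly $n$ of $n+N$ i.i.d.\ units are labeled. Draw $\lfloor(1-t)(n+N)\rfloor$ labeling indicators and fill the slots with the available units. By Bernstein's inequality we run out of units with probability at most $2\exp\{-t^2\min(n,N)/2\}$. A test that accepts on this event keeps its level.
\end{remark}

\subsection{Example: estimating the outcome mean}

Represent the ML model by an \emph{imputation kernel} $H(z,\cdot)$, a measure on $\cY$ of mass at most one, and put $Hh(z)=\int h(y)H(z,dy)$. It may be a point prediction $\delta_{\wh y(z)}$, a down-weighted one $c\,\delta_{\wh y(z)}$, or a predictive distribution. The augmented inverse probability weighting transform of a bounded function $h$ \citep{robins1994} is
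\begin{equation}\label{eq:A}
\cA h(O)=Hh(Z)+\frac{R}{\pi}\{h(Y)-Hh(Z)\}.
\end{equation}
For $H=c\,\delta_{\wh y}$, the average of $\cA h(O_i)$ is the \PSPA~estimator of $Ph$ with weight $(1-\pi)c$ and with expected counts as denominators. Since $\cA h=h+(R/\pi-1)(h-Hh)$,
\begin{equation}\label{eq:moments}
\E_J\,\cA h=Ph,\qquad
\E_J(\cA h)^2=Ph^2+\frac{1-\pi}{\pi}\,\E_J\{h(Y)-Hh(Z)\}^2 .
\end{equation}
Define the \emph{uniform $R^2$} and the \emph{effective labeling probability} by
\begin{equation}\label{eq:qstar}
r^2(J)=1-\sup_h\frac{\E_J\{h(Y)-Hh(Z)\}^2}{Ph^2},\qquad
q^*(J)=\frac{\pi}{1-(1-\pi)r^2(J)}.
\end{equation}
The supremum is over bounded $h$, with $0/0=0$. Like an out-of-sample $R^2$, the quantity $r^2(J)$ can be negative. By~\eqref{eq:moments}, $q^*(J)$ is the largest $q$ such that $q\,\E_J(\cA h)^2\le Ph^2$ for all $h$. Thus $Mq^*(J)$, which equals~\eqref{eq:ess}, is the number of labels that the data are worth for every mean. We will show that means are the hardest case.

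\subsection{Related work}

Most of the literature concerns regular parameters of fixed dimension. Their semiparametric efficiency theory is developed by \citet{ji2025}, \citet{xu2025} and \citet{leekim2026}, building on \citet{robins1994}. The general-purpose methods of \citet{miaolu2024} and \citet{zou2026} start from asymptotically normal estimators. \citet{cannings2022} and \citet{kim2025} treat U-statistics of fixed order, the latter including degenerate kernels of order two. \citet{lee2026} construct a semi-supervised kernel two-sample test. \citet{chen2026} use the variance reduction behind~\eqref{eq:ess} for power analysis. \citet{dorner2025} prove that~\eqref{eq:ess} cannot be beaten by unbiased estimators of a binary mean. \citet{kania2026} study a different use of a black-box prediction, which is to localize the alternative in a Gaussian testing problem. The closest finite-sample result is that of \citet{csillag2025}, discussed in Section~\ref{sec:compare}.

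Several of our tools are classical. Signed weights were used to extrapolate to a larger sample by \citet{good1956}. Lemma~\ref{lem:linear} is the tensorization of an $L^2$ contraction, as in \citet{witsenhausen1975}. The idea of comparing channels one coordinate at a time, in particular with erasure channels, comes from the ``less noisy'' order \citep{korner1977,polyanskiy2017,makur2018} and from Lindeberg's replacement method \citep{mossel2010}. The principle that Fisher information governs detection thresholds is known as channel universality; see \citet{kunisky2024}. Those comparisons concern known channels. Here the channel is unknown and unrestricted, and the level must be preserved exactly. To our knowledge, the one-sided replacement step that achieves this (Lemma~\ref{lem:test}) and the equivalence in Section~\ref{sec:bound} are new.

\section{Lifting a supervised procedure}\label{sec:lift}

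\subsection{Lifted estimators and tests}

For a bounded function $f$ on $\cY\cup\{\emptyset\}$, let
\begin{equation}\label{eq:W}
W_qf(o)=f(\emptyset)+q\,\cA\{f-f(\emptyset)\}(o).
\end{equation}
This is integration against a signed measure $W_q(o,\cdot)$ of mass one. By~\eqref{eq:moments}, it is an unbiased substitute for one observation of the $q$-benchmark. We lift an estimator $T$ by making this substitution in every argument:
\begin{equation}\label{eq:That}
\wh T(O_1,\dots,O_M)=\int T(g_1,\dots,g_M)\prod_{i=1}^M W_q(O_i,dg_i).
\end{equation}

Formula~\eqref{eq:That} does not turn a test into a test. The weights are signed, so the result can be very negative under a bad predictor, and truncating it can inflate the size. We therefore apply $W_q$ only to small relative fluctuations and pay for the rest with a penalty.

Fix a reference law $P_0$, a radius $\eta>0$ and a tolerance $\delta\in(0,1]$. Put
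\[
\cP_\eta=\{P\ll P_0:\ |dP/dP_0-1|\le\eta\},\qquad \mu_0=\mu_{q,P_0},\qquad W=W_q .
\]
Given a bounded $f\ge0$, let $c=\mu_0f$. If $c=0$, set $\Psi f=0$. Otherwise let $x=f/c-1$, let $x_1$ be $x$ clipped to $[-16\eta/\delta,\,16\eta/\delta]$, let $x_2=x-x_1$, and set
\begin{equation}\label{eq:Psi}
\Psi f=c\,\bigl(1+Wx_1-\mu_0x_1-\eta\,\mu_0|x_2|\bigr).
\end{equation}

\begin{algorithm}[H]
\caption{Lifting a test}\label{alg:test}
\begin{algorithmic}[1]
\Require Data $O_1,\dots,O_M$; a test $\varphi$ for the $q$-benchmark; $H$, $P_0$, $\eta$, $\delta$.
\State Set $F_0=\varphi$.
\For{$i=1,\dots,M$}
\State $F_i(o_1,\dots,o_i,g_{i+1},\dots,g_M)=\Psi\bigl[F_{i-1}(o_1,\dots,o_{i-1},\,\cdot\,,g_{i+1},\dots,g_M)\bigr](o_i)$.
\EndFor
\Ensure Reject with probability $\wt\varphi=\min\{F_M(O_1,\dots,O_M),1\}$.
\end{algorithmic}
\end{algorithm}

\subsection{Theoretical guarantees}

Write $\E_{q,P}$ and $\Var_{q,P}$ for moments in the $q$-benchmark. Throughout the paper $C=10^4$.

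\begin{theorem}[Every estimator]\label{thm:est}
Let $T$ be an estimator for the $q$-benchmark, and let $J$ be any joint law with marginal $P$.
\begin{enumerate}
\item[(i)] $\E_J\wh T=\E_{q,P}T$.
\item[(ii)] If $q\le q^*(J)$, then $\Var_J(\wh T)\le\{q/q^*(J)\}\Var_{q,P}(T)$. Hence $\E_J\|\wh T-\theta\|^2\le\E_{q,P}\|T-\theta\|^2$ for every target $\theta$.
\item[(iii)] If $q>q^*(J)$, then $\Var_J(\wh T)>\Var_{q,P}(T)$ for some linear statistic $T$.
\end{enumerate}
\end{theorem}

The lifted estimator has the \emph{bias} of the larger study as well as its variance. It therefore works below the sample size at which $T$ itself starts to work. Selection problems are included. Encode finitely many candidate answers as orthonormal vectors and round $\wh T$ to the nearest one. By Markov's inequality, (ii) then bounds the probability of a wrong answer by four times that of $T$.

Our main result is the counterpart for inference.

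\begin{theorem}[Every test]\label{thm:test}
Let $\sigma=C\eta\max(1,q/\pi)/\delta^2$ and suppose $\sigma<1$. For any test $\varphi$ for the $q$-benchmark, Algorithm~\ref{alg:test} returns a test $\wt\varphi$ with the following properties.
\begin{enumerate}
\item[(i)] (Validity.) For every $P\in\cP_\eta$ and every $J$ with marginal $P$,
\[
\E_J\wt\varphi\le\E_{q,P}\,\varphi .
\]
\item[(ii)] (Power.) If in addition $q\le(1-\sigma)q^*(J)$, then
\[
\E_J\wt\varphi\ge\E_{q,P}\,\varphi-\delta .
\]
\end{enumerate}
\end{theorem}

No hypothesis appears in the statement. One lifted test tracks the whole power function of $\varphi$ on $\cP_\eta$, so the null and the alternative may be arbitrary subsets of $\cP_\eta$. The losses $\sigma$ and $\delta$ do not depend on $M$, on $\cY$ or on $\varphi$. When $q/\pi$ is bounded, both can be taken of order $\eta^{1/3}$. Thus, as $\eta\to0$, a detection threshold attained by supervised tests is attained, with the same leading constant, by tests that are valid for every predictor.

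\begin{corollary}[Every confidence set]\label{cor:ci}
Let $S$ be a confidence set for a parameter $\theta(P)$ in the $q$-benchmark, and suppose $\sigma<1$. Lift each test $\varphi_t=1\{t\notin S\}$, draw an independent $\xi$ uniformly from $(0,1)$, and let $\wt S=\{t:\wt\varphi_t<\xi\}$. For every $P\in\cP_\eta$ and every predictor, $\wt S$ covers $\theta(P)$ with at least the probability that $S$ does. If $q\le(1-\sigma)q^*(J)$, then $\pr(t\in\wt S)\le\pr(t\in S)+\delta$ for every $t$.
\end{corollary}

The condition $\sigma<1$ requires $\eta q/\pi$ to be bounded. No construction can avoid this.

\begin{proposition}[The neighborhood is necessary]\label{prop:nec}
Let $P_0$ and $P_1$ be the Bernoulli laws with means $1/2$ and $(1+\eta)/2$. Let $J_0$ have marginal $P_0$ and $Z=Y$, so that $q^*(J_0)=1$ for $H(z,\cdot)=\delta_z$. A test that has level $\alpha$ under $P_1$ for every predictor has power at most $\alpha+n\eta/2$ at $J_0$. If $\eta q/\pi\to\infty$, then $M$ can be chosen so that this bound tends to $\alpha$, while the $q$-benchmark tests $P_1$ against $P_0$ with both errors tending to zero.
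\end{proposition}

\subsection{Examples: binary and categorical outcomes}

\begin{example}[Binary regression in any dimension]\label{ex:binary}
Condition on covariates $x_1,\dots,x_M$. Let $Y_i$ be binary and let $H$ be the Bernoulli law with predicted probability $\wh f_i$. Every $h$ is affine in $y$, so
\[
r_i^2=1-\E\{(Y_i-\wh f_i)^2\mid x_i\}/\Var(Y_i\mid x_i)
\]
is the usual $R^2$ at $x_i$. Theorem~\ref{thm:est} then applies to any regression estimator, with $q_i=\pi/\{1-(1-\pi)r_i^2\}$. In a logistic model with reference coefficient $\beta_0$, Theorem~\ref{thm:test} applies on the set $\{\beta:\max_i|x_i^{\rm T}(\beta-\beta_0)|\le\log(1+\eta)\}$. For bounded covariates, this set contains an $\ell_1$ ball whose radius does not depend on the number of covariates.
\end{example}

\begin{example}[Predicted categories]
Let $Z\in\cY$ be a predicted label and $H(z,\cdot)=\delta_z$. Suppose $\pr(Z\ne Y\mid Y)\le\epsilon$ and $\pr(Z\ne Y\mid Z)\le\epsilon$, where $\epsilon\le1/2$. Then $\E h(Z)^2\le2Ph^2$, and
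\[
\E\{h(Y)-h(Z)\}^2\le2\epsilon\{Ph^2+\E h(Z)^2\}\le6\epsilon Ph^2 .
\]
Hence $q^*(J)\ge1/(1+6\epsilon N/n)$, whatever the number of categories. Suppose $\epsilon N\le n$, so that we expect no more wrong imputations than gold-standard labels. Then every estimator can be run as if one seventh of \emph{all} units had been labeled.
\end{example}

\section{Relationship with the Efficiency Bound}\label{sec:bound}

The uniform $R^2$ is a worst case over features of $Y$. For continuous outcomes, some features are predicted well and others not at all. We now describe the information in the data with no condition on accuracy.

Fix any joint law $J_0$ with marginal $P_0$, and write $\E_0$ for its expectation. Let $K$ and $K'$ be its conditional laws of $Z$ given $Y$ and of $Y$ given $Z$. Define operators on $L^2(P_0)$ by
\[
\Lambda h=\E_0[\E_0\{h(Y)\mid Z\}\mid Y],\qquad
\cI=\pi\{I-(1-\pi)\Lambda\}^{-1}=\sum_{k\ge0}\pi(1-\pi)^k\Lambda^k .
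\]
For a centered $h$, $\ip{h}{\cI^{-1}h}$ is the variance of the efficient influence function for $Ph$. The geometric series suggests the following experiment.

\textbf{The relay experiment.} For each unit draw $L$ with $\pr(L=k)=\pi(1-\pi)^k$, $k\ge0$. Start from $V_0\sim P$, and generate $V_1,V_2,\dots$ by applying $K,K',K,\dots$ in turn. Observe $(L,V_L)$, whose law we call $\nu_P$.

The relay experiment has no nuisance parameter. A fraction $\pi$ of the labels arrive intact, and the others pass through known noise.

Let $\cJ_\eta=\{J\ll J_0:|dJ/dJ_0-1|\le\eta\}$. For $P$ with bounded $u=dP/dP_0-1$, put
\begin{equation}\label{eq:lf}
a=\cI u/\pi,\qquad s_u=a(Y)-(1-\pi)\E_0\{a(Y)\mid Z\},\qquad dJ_P=(1+s_u)\,dJ_0 .
\end{equation}
Then $\E_0(s_u\mid Y)=u$, so $J_P$ has marginal $P$, and $J_{P_0}=J_0$. This is the least favorable predictor. Let $\cP^\circ_\eta$ be the set of $P$ with $|s_u|\le\eta$. Since $\cI$ is a Markov operator, $\cP_{\pi\eta/2}\subset\cP^\circ_\eta\subset\cP_\eta$.

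We say that one experiment \emph{emulates} another, over a given set of laws, if two conditions hold simultaneously for all laws in the set.
\begin{itemize}
\item Every estimator in the second experiment has a counterpart in the first with the same mean and no larger variance.
\item Every test $\varphi$ in the second has a counterpart $\wt\varphi$ in the first with $\E\varphi-\delta\le\E\wt\varphi\le\E\varphi$.
\end{itemize}
The counterparts do not depend on the law. To \emph{$\sigma$-thin} an experiment is to erase each unit independently with probability $\sigma$.

\begin{theorem}[Equivalence]\label{thm:relay}
Let $\sigma=C\eta/(\pi\delta^2)$ and suppose $\sigma<1$.
\begin{enumerate}
\item[(i)] The post-prediction data under $J$ emulate the $\sigma$-thinned relay experiment under the marginal $P$ of $J$, over all $J\in\cJ_\eta$. The equality of means holds for every $J$. The bound $\E\wt\varphi\le\E\varphi$ holds for every $J$ with marginal in $\cP_\eta$.
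\item[(ii)] The relay experiment under $P$ emulates the $\sigma$-thinned post-prediction data under $J_P$, over all $P\in\cP_\eta^\circ$.
\end{enumerate}
\end{theorem}

To see what this gives, take any null and alternative in $\cP^\circ_\eta$. Among tests that have level $\alpha$ for every predictor, consider the best power that can be guaranteed over the laws in $\cJ_\eta$ whose marginals lie in the alternative. By (i) and (ii), it equals the best guaranteed power in the relay experiment, up to $\sigma$-thinning and an error $\delta$. Minimax mean squared errors over $\cJ_\eta$, for any bounded estimand on any model in $\cP^\circ_\eta$, agree up to thinning alone. The lower bounds require no regularity or unbiasedness of the competing procedure.

For example, let $(Y,Z)$ be standard bivariate normal with correlation $\rho$ under $J_0$. Then the relay experiment is a deconvolution problem: given $L$, we observe $\rho^LY$ plus independent normal noise of variance $1-\rho^{2L}$.

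In general, let $\rho$ be the maximal correlation of $J_0$, so that $\rho^2$ is the norm of $\Lambda$ on centered functions. Put
\[
q_0=\frac{\pi}{1-(1-\pi)\rho^2}.
\]

\begin{corollary}[A ceiling for every task]\label{cor:ceiling}
Let $\sigma<1$ be as in Theorem~\ref{thm:relay}, and let $q_0/(1-\sigma)\le q\le1$. Then the $q$-benchmark under $P$ emulates the post-prediction data under $J_P$, over all $P\in\cP_\eta^\circ$.
\end{corollary}

In particular, when $\rho^2\le1/2$, the factor-two ceiling of \citet{dorner2025} applies locally to all tests and estimators. For binary outcomes the ceiling is attained.

\begin{corollary}[The value of a prediction for binary outcomes]\label{cor:binary}
Let $Y$ be binary and nondegenerate under $P_0$, so that $\rho^2=\Var_0\{\E_0(Y\mid Z)\}/\Var_0(Y)$. Let $\sigma=C\eta q_0/(\pi\delta^2)<1$.
\begin{enumerate}
\item[(i)] The post-prediction data emulate the $(1-\sigma)q_0$-benchmark over all $J\in\cJ_\eta$, with the guarantees for arbitrary predictors stated in Theorem~\ref{thm:relay}(i).
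\item[(ii)] The $q_0$-benchmark under $P$ emulates the $\sigma$-thinned post-prediction data under $J_P$, over all $P\in\cP^\circ_\eta$. This set contains $\cP_{\pi\eta/(2q_0)}$.
\end{enumerate}
\end{corollary}

Here $q_0/\pi\le1/(1-\rho^2)$, so the result is uniform in $N/n$. By Remark~\ref{rem:units} it holds conditionally on covariates. \citet{miao2023} asked how the relationship between the covariates and the auxiliary variables determines the gain. For binary outcomes, the corollary gives one local answer for all tasks. Predictions multiply the number of labels at covariate value $x$ by $1/\{1-(1-\pi)\rho^2(x)\}$, where $\rho^2(x)$ is the fraction of $\Var(Y\mid x)$ explained by $Z$.

\section{Extensions}\label{sec:ext}

\subsection{Unknown accuracy and unknown reference law}

Choosing $q$ too large can cost efficiency, but it does not affect Theorem~\ref{thm:est}(i) or Theorem~\ref{thm:test}(i). For estimators, we can choose $q$ by the method of \citet{lepski1991}. Suppose that $\E_{q,P}\|T_q-\theta(P)\|^2\le d(q)^2$ for all $q$ and all $P$ in a model, where $d$ is known, positive and nonincreasing. Fix $\alpha\in(0,1)$ and consider the grid of powers of $1/2$ in $[\alpha\pi/4,1]$. Let $\wh q$ be the largest grid point $q$ such that $\|\wh T_q-\wh T_{q'}\|\le4d(q')$ for all grid points $q'\le q$. Let $\wh\theta$ be the projection of $\wh T_{\wh q}$ onto the ball of radius $d(\pi)/\sqrt\alpha$ around the classical estimator $T_\pi$.

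\begin{proposition}[Data-adaptive estimation]\label{prop:adapt}
For every $P$ in the model and every predictor, the following holds with probability at least $1-2\alpha$. The error $\|\wh\theta-\theta(P)\|$ is at most $2d(\pi)/\sqrt\alpha$. If $q^*(J)\ge\pi$, it is also at most $6d\{\alpha q^*(J)/4\}$.
\end{proposition}

So the classical rate is never lost, and the rate for $Mq^*(J)$ labels is attained without knowing $q^*(J)$. For tests, all tuning can be done on a pilot sample.

\begin{corollary}[Data-adaptive testing]\label{cor:pilot}
Let $\varphi_q$ be a jointly measurable family of benchmark tests. Compute $(P_0,H,q)$ from an independent pilot sample, subject to $\sigma<1$ in Theorem~\ref{thm:test}, and lift $\varphi_q$. Let $b$ be the average of $\E_{q,P}\varphi_q$ over the pilot sample. Then for every $J$,
\[
b-\delta-\pr\{P\notin\cP_\eta\text{ or }q>(1-\sigma)q^*(J)\}\ \le\ \E\wt\varphi\ \le\ b+\pr(P\notin\cP_\eta).
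\]
\end{corollary}

The reference law can be estimated from gold-standard data alone, and then the bound on the size does not involve the predictor. Uniform consistency of this estimate, at any rate, is enough to remove the neighborhood restriction asymptotically. In Example~\ref{ex:binary} with bounded covariates, any $\ell_1$-consistent estimator of $\beta$ will do.

\subsection{Predicted covariates and other missingness patterns}

Predicted covariates are already covered, since they can be part of $Y$. More generally, Theorems~\ref{thm:est} and~\ref{thm:test} use only that $\cA$ is a signed kernel with $\E\,\cA h=Ph$ and bounded total variation. Any such kernel may be used, for instance one built for several predictors, non-monotone missingness or known unequal labeling probabilities. One then takes $q^*(J)=\inf_hPh^2/\E_J(\cA h)^2$. If the total variation of $\cA$ is at most $v$, one takes $\sigma=C\eta\max(1,qv)/\delta^2$.

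\section{Comparison with Prediction-Powered E-Values}\label{sec:compare}

\citet{csillag2025} apply~\eqref{eq:A} to each factor of a product e-value and obtain finite-sample validity for every predictor. On product statistics, \eqref{eq:That} with $q=1$ is their construction. To keep the result nonnegative, they require each factor to lie in an interval $[a_i,b_i]$ with $\pi\ge1-a_i/b_i$. Their power guarantee bounds the loss in expected log-evidence, relative to the fully labeled study, by a sum of prediction errors over the units. They need no reference law, and their method is sequential and easy to compute. Theorem~\ref{thm:test} instead restricts the model and leaves the test unrestricted. It bounds the loss of power itself by a constant free of $M$, at an effective sample size that Section~\ref{sec:bound} shows to be sharp for binary outcomes.

\section{Discussion}\label{sec:disc}

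The efficiency calculation for a mean determines the value of predictions far beyond asymptotically linear estimation. What can be gained for every mean can be gained for every estimator and, near a reference law, for every test, without trusting the predictor. The relay experiment shows that locally nothing more can be gained.

The results have limits. They are statistical and not computational: for a black-box procedure, evaluating~\eqref{eq:That} or Algorithm~\ref{alg:test} directly takes exponential time. We have not optimized the constant $C$, and its present value is too large for numerical use. Our equivalence covers tests and squared Hilbert-norm losses, and we do not claim equivalence for all losses in the sense of Le Cam. It would be useful to find efficient implementations for particular procedures, and to determine the efficiency bound for hypotheses that no pilot sample can localize.

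\appendix
\section{Proofs}

\subsection{Two transfer lemmas}

Let $W$ be a signed kernel from a source space to a target space. Assume $W1=1$ and that each $W(v,\cdot)$ has total variation at most $B$, so that $B\ge1$. Call a pair $(\lambda,\mu)$ of source and target laws \emph{matched} if $\lambda(Wf)=\mu f$ for all bounded $f$. Call a matched pair \emph{$\kappa$-contracting} if also $\Var_\lambda(Wf)\le\kappa\Var_\mu(f)$ for all bounded $f$. Moments of functions of $M$ variables are taken under $\lambda^{\otimes M}$ on the source side and $\mu^{\otimes M}$ on the target side.

\begin{lemma}\label{lem:linear}
Let $T$ be an estimator and $\wh T=W^{\otimes M}T$. For a matched pair, $\E\wh T=\E T$. For a $\kappa$-contracting pair with $\kappa\le1$, $\Var(\wh T)\le\kappa\Var(T)$.
\end{lemma}

\begin{proof}
By expanding in an orthonormal basis, we may take $T$ real. The first claim follows from Fubini's theorem. For the second, let $T=\sum_ST_S$ be the Hoeffding decomposition. Each $T_S$ is bounded, depends only on the coordinates in $S$, and has $\mu$-mean zero in each of them for all values of the others. Since $W1=1$, we have $\wh T=\sum_SW^{\otimes S}T_S$. Since the pair is matched, $W^{\otimes S}T_S$ has $\lambda$-mean zero in each coordinate of $S$. These terms are therefore orthogonal. Applying the contraction in one coordinate at a time gives $\E(W^{\otimes S}T_S)^2\le\kappa^{|S|}\E T_S^2$. Sum over nonempty $S$.
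\end{proof}

\begin{lemma}\label{lem:test}
Fix a target law $\mu_0$ and $\delta\in(0,1]$. Suppose $\sigma_0:=1280B\eta/\delta^2<1$. Define $\Psi$ by~\eqref{eq:Psi} with this $W$ and $\mu_0$, and obtain $\wt\varphi$ from a test $\varphi$ by Algorithm~\ref{alg:test}. Then $\wt\varphi$ is a test. For every matched pair with $|d\mu/d\mu_0-1|\le\eta$, we have $\E\wt\varphi\le\E\varphi$. If the pair is also $(1-\sigma_0)$-contracting, then $\E\wt\varphi\ge\E\varphi-\delta$.
\end{lemma}

\begin{proof}
Put $k=4/\delta\ge4$. Then $\sigma_0=80k^2B\eta$, and the clipping level is $A=4k\eta$. Put $\tau=9kB\eta$, so that $A\le\tau<1/2$.

\emph{Step 1: a concave surrogate for power.} For $t\ge0$ let
\[
U(t)=\int_0^t\frac{v^{-1/k}}{1+v^k}\,dv .
\]
We have $\int_0^1(v^{-1/k}-1)\,dv=\int_1^\infty v^{-k}\,dv=1/(k-1)$, and the integrand of $U$ is at least $1-v^k$ on $[0,1]$. Hence
\begin{equation}\label{eq:Uapprox}
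U(t)\le\min(t,1)+\frac2{k-1}\quad(t\ge0),\qquad U(t)\ge t-\frac1{k+1}\quad(0\le t\le1).
\end{equation}
Next, $U''(t)=-\gamma(t)U'(t)/t$, where $\gamma=1/k+kw$ and $w=t^k/(1+t^k)$. Differentiating once more,
\begin{equation}\label{eq:Ucurv}
\frac{d\log|U''(t)|}{d\log t}=\frac{k^2w(1-w)}{\gamma}-\gamma-1\in[-2k,2k].
\end{equation}

\emph{Step 2: positivity and validity in one coordinate.} Let $f\ge0$ be bounded. We show that $\Psi f\ge0$, and that for matched pairs as in the lemma
\begin{equation}\label{eq:one.valid}
\lambda(\Psi f)\le\mu f .
\end{equation}
If $c=0$, then $\Psi f=0$ and $f=0$ $\mu$-almost everywhere, so both~\eqref{eq:one.valid} and~\eqref{eq:one.power} below are equalities. Assume $c>0$. Put $\ell=\mu_0|x_2|$, so that $\ell\le\mu_0|x|\le2$. Write $\Psi f=c(1+y)$, where $y=Wx_1-\mu_0x_1-\eta\ell$. Everywhere,
\[
|y|\le(B+1)A+2\eta\le\tau<1/2 .
\]
Thus $\Psi f$ is nonnegative and bounded.

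Because the pair is matched, $\lambda y=(\mu-\mu_0)x_1-\eta\ell$. Also $\mu x=(\mu-\mu_0)x$, because $\mu_0x=0$, and $|(\mu-\mu_0)x_2|\le\eta\ell$. Therefore
\begin{equation}\label{eq:mean.y}
\mu x-2\eta\ell\le\lambda y\le\mu x .
\end{equation}
The upper bound is~\eqref{eq:one.valid}.

\emph{Step 3: utility in one coordinate.} If the pair is $(1-\sigma_0)$-contracting, we claim that
\begin{equation}\label{eq:one.power}
\lambda\{U(\Psi f)\}\ge\mu\{U(f)\}.
\end{equation}
Define a convex function $\Delta$ on $[-1,\infty)$ by
\[
U\{c(1+t)\}=U(c)+cU'(c)\{t-\Delta(t)\}.
\]
Then $\Delta(0)=\Delta'(0)=0$ and $\Delta''(0)=\gamma$, where now $\gamma=\gamma(c)\ge1/k$. For $|t|\le\tau$ we have $|\log(1+t)|\le2\tau$. So~\eqref{eq:Ucurv} gives
\[
\gamma/D\le\Delta''(t)\le\gamma D\quad(|t|\le\tau),\qquad D=\exp(4k\tau)=\exp(0.45\,\sigma_0)<1.6 .
\]
By~\eqref{eq:mean.y}, it suffices to prove
\begin{equation}\label{eq:goal}
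2\eta\ell+\lambda\Delta(y)\le\mu\Delta(x).
\end{equation}

For the left side, $\Var_\lambda(y)=\Var_\lambda(Wx_1)\le(1-\sigma_0)\mu x_1^2$. Using $\mu_0\le2\mu$ and $\ell\le2$,
\[
(\lambda y)^2\le\eta^2(\mu_0|x_1|+\ell)^2\le4\eta^2\mu x_1^2+4\eta^2\ell .
\]
Since $|y|\le\tau$, it follows that
\[
\lambda\Delta(y)\le\frac{\gamma D}{2}\bigl\{(1-\sigma_0+4\eta^2)\,\mu x_1^2+4\eta^2\ell\bigr\}.
\]
For the right side, convexity gives $\Delta(x)\ge\Delta(x_1)+\Delta'(x_1)x_2$. Where $x_2\ne0$, we have $|x_1|=A$, and $x_1$ and $x_2$ have the same sign. Hence
\[
\mu\Delta(x)\ge\frac{\gamma}{D}\Bigl\{\frac12\mu x_1^2+A(1-\eta)\ell\Bigr\}.
\]

We compare coefficients, noting that $\eta\le\sigma_0/1280$. For $\mu x_1^2$,
\[
1-\sigma_0+4\eta^2\le1-0.9\,\sigma_0\le D^{-2}.
\]
For $\ell$, after dividing by $\gamma$,
\[
2\eta/\gamma+2D\eta^2\le2k\eta+3.2\,\eta^2\le2.4\,k\eta\le A(1-\eta)/D .
\]
This proves~\eqref{eq:goal}, and so~\eqref{eq:one.power}.

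\emph{Step 4: all coordinates.} Each $F_i$ is nonnegative and bounded by Step 2. It is jointly measurable, since $\Psi$ is built from integrals against kernels. Take moments of $F_i$ under $\lambda^{\otimes i}\otimes\mu^{\otimes(M-i)}$. Applying~\eqref{eq:one.valid} with the other coordinates held fixed gives $\E F_i\le\E F_{i-1}$. Thus $\E\wt\varphi\le\E F_M\le\E\varphi$. In the contracting case, \eqref{eq:one.power} gives $\E U(F_M)\ge\E U(\varphi)$ in the same way. By~\eqref{eq:Uapprox},
\[
\E\wt\varphi\ge\E U(F_M)-\frac2{k-1}\ge\E\varphi-\frac2{k-1}-\frac1{k+1}\ge\E\varphi-\frac4k .
\]
Since $4/k=\delta$, the proof is complete.
\end{proof}

Neither proof uses that the coordinates have the same laws or kernels. This justifies Remark~\ref{rem:units}, with $\kappa$ in Lemma~\ref{lem:linear} equal to the largest of the unit-wise constants.

\subsection{Proofs of Theorems~\ref{thm:est} and~\ref{thm:test} and Corollary~\ref{cor:ci}}

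The signed measure $\cA(o,\cdot)$ has total variation at most $2/\pi$ and mass in $[0,1/\pi]$. Since
\[
W_q(o,\cdot)=\{1-q\,\cA1(o)\}\delta_\emptyset+q\,\cA(o,\cdot),
\]
we may take $B=3\max(1,q/\pi)$. By~\eqref{eq:moments}, the pair $(\lambda_J,\mu_{q,P})$ is matched for every $J$ with marginal $P$. If $\kappa=q/q^*(J)\le1$ and $h=f-f(\emptyset)$, then
\[
\Var_{\lambda_J}(W_qf)=q^2\E_J(\cA h)^2-(qPh)^2\le\kappa\{qPh^2-(qPh)^2\}=\kappa\Var_{\mu_{q,P}}(f).
\]
So the pair is $\kappa$-contracting, and Lemma~\ref{lem:linear} gives Theorem~\ref{thm:est}(i) and (ii). For (iii), choose $h$ with $q\,\E_J(\cA h)^2>Ph^2$, set $h(\emptyset)=0$, and take $T=\sum_ih(G_i)$.

If $P\in\cP_\eta$, then $|d\mu_{q,P}/d\mu_{q,P_0}-1|\le\eta$. Moreover $\sigma_0\le\sigma$. Lemma~\ref{lem:test} therefore gives Theorem~\ref{thm:test}. Corollary~\ref{cor:ci} follows because $\pr(t\notin\wt S)=\E\wt\varphi_t$. For the general kernel of Section~\ref{sec:ext}, the same argument applies with $B=1+2qv\le3\max(1,qv)$. \qed

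\subsection{Proof of Proposition~\ref{prop:nec}}

Define $J_1$ by letting $Z$ be Bernoulli with mean $1/2$ and $Y=Z$, except that $Y=1$ with probability $\eta$ when $Z=0$. Its marginal is $P_1$. The laws $\lambda_{J_0}$ and $\lambda_{J_1}$ agree on unlabeled units and are at total variation distance $\pi\eta/2$. Their $M$-fold products are therefore at distance at most $n\eta/2$, which gives the bound on power.

Let $t=\eta q/\pi\to\infty$, which forces $\pi\to0$. Take $M=\lceil1/(\pi\eta\sqrt t)\rceil$. Then $n\eta\le t^{-1/2}+\pi\to0$, while $qM\eta^2\ge\sqrt t\to\infty$. In the benchmark, the sum of $Y_i-1/2$ over labeled units has variance at most $qM/4$, and mean $0$ or $qM\eta/2$. By Chebyshev's inequality it separates the two laws. \qed

\subsection{Proof of Theorem~\ref{thm:relay}}

Write $\lambda_0=\lambda_{J_0}$ and $\nu_0=\nu_{P_0}$. Inner products are those of $L^2(P_0)$, and $\E_0$ also denotes expectation for the relay chain started from $P_0$.

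\emph{Step 1: perturbation and thinning.} Suppose that a kernel $W$ is $1$-contracting at a reference pair $(\lambda^0,\mu^0)$. Let $(\lambda,\mu)$ be matched, with $\lambda\le(1+\eta)\lambda^0$ and $\mu\ge(1-\eta)\mu^0$, where $\eta\le1/3$. A variance is the minimum of the second moment about a constant, so
\[
\Var_\lambda(Wf)\le(1+\eta)\Var_{\lambda^0}(Wf)\le(1+\eta)\Var_{\mu^0}(f)\le(1+3\eta)\Var_\mu(f).
\]
For the thinned target $\mu^\sigma=(1-\sigma)\mu+\sigma\delta_\emptyset$, use the kernel $(1-\sigma)W+\sigma\delta_\emptyset$, which has the same bound $B$. This multiplies the source variance by $(1-\sigma)^2$, while $\Var_{\mu^\sigma}(f)\ge(1-\sigma)\Var_\mu(f)$. The thinned pair is thus $(1-\sigma+3\eta)$-contracting. Thinning also preserves the bound $|d\mu/d\mu^0-1|\le\eta$. Hence Lemmas~\ref{lem:linear} and~\ref{lem:test} give emulation whenever this bound holds and
\begin{equation}\label{eq:slack}
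\sigma\ge1280B\eta/\delta^2+3\eta .
\end{equation}
For the $\sigma$ of the theorem, \eqref{eq:slack} holds if $B\le5/\pi$. It remains to construct, in each direction, a matched kernel that is $1$-contracting at the reference pair.

\emph{Step 2: the two experiments have the same information.} For bounded $u$ on $\cY$, let $\bar u=\E_0\{u(V_0)\mid L,V_L\}$. Let $Sh=\E_0\{h(Y)\mid Z\}$, so that $\Lambda=S^*S$. Consecutive states of the chain have joint law $J_0$, up to their order. By the Markov property, on $L=k$ the function $\bar u$ is obtained from $u$ by applying $k$ operators $S,S^*,S,\dots$ in turn. Its squared norm is $\ip{u}{\Lambda^ku}$. Averaging over $L$ and polarizing,
\begin{equation}\label{eq:info.relay}
\nu_0(\bar g\,\bar u)=\ip{g}{\cI u}.
\end{equation}
If $dP/dP_0=1+u$, then $d\nu_P/d\nu_0=1+\bar u$.

For bounded centered $u$, let $\dot s_u(O)=Rs_u+(1-R)\E_0(s_u\mid Z)$. From~\eqref{eq:lf}, $\E_0(s_u\mid Z)=\pi Sa$ and $\E_0s_u^2=\|a\|^2-(1-\pi^2)\ip{a}{\Lambda a}$. Therefore
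\begin{equation}\label{eq:info.pp}
\lambda_0\dot s_u^2=\pi\E_0s_u^2+(1-\pi)\pi^2\ip{a}{\Lambda a}
=\pi\ip{a}{a-(1-\pi)\Lambda a}=\ip{u}{\cI u}.
\end{equation}
For $P\in\cP^\circ_\eta$ we have $d\lambda_{J_P}/d\lambda_0=1+\dot s_u$ and $|\dot s_u|\le\eta$.

\emph{Step 3: proof of (i).} For a bounded function $f$ of the relay observation, let $h(y)=\E\{f(L,V_L)\mid V_0=y\}$. Define $Wf=\cA h$, with $H=K'$. Then $W1=1$ and $B=2/\pi$. By~\eqref{eq:moments}, the pair $(\lambda_J,\nu_P)$ is matched for \emph{every} $J$ with marginal $P$.

Suppose $\nu_0f=0$, so that $h$ is centered. By~\eqref{eq:moments},
\[
\Var_{\lambda_0}(Wf)=\|h\|^2+\frac{1-\pi}{\pi}\bigl(\|h\|^2-\ip{h}{\Lambda h}\bigr)=\ip{h}{u},\qquad u=\cI^{-1}h .
\]
By the Cauchy--Schwarz inequality and~\eqref{eq:info.relay},
\[
\ip{h}{u}=\nu_0(f\bar u)\le(\nu_0f^2)^{1/2}\ip{u}{\cI u}^{1/2}=(\nu_0f^2)^{1/2}\ip{h}{u}^{1/2}.
\]
So $W$ is $1$-contracting at $(\lambda_0,\nu_0)$, and Step 1 gives emulation over $\cJ_\eta$. The two further claims use only the parts of Lemmas~\ref{lem:linear} and~\ref{lem:test} that concern matched pairs.

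\emph{Step 4: proof of (ii).} A bounded function $f$ of $O$ consists of $f_1(y,z)$ on labeled units and $f_0(z)$ on unlabeled units. Put
\[
g=\E_0\bigl[f_1+(1-\pi)\{f_0-\E_0(f_1\mid Z)\}\bigm|Y\bigr].
\]
Then $\|g\|_\infty\le3\|f\|_\infty$ and $P_0g=\lambda_0f$, and $g=1$ if $f=1$. Let $f^\dagger=\pi f_1+(1-\pi)f_0$. A direct calculation gives
\[
f^\dagger-(1-\pi)\E_0(f^\dagger\mid Z)=\pi\bigl[f_1+(1-\pi)\{f_0-\E_0(f_1\mid Z)\}\bigr].
\]
Hence, for bounded centered $u$,
\begin{equation}\label{eq:dual}
\lambda_0(f\dot s_u)=\E_0(f^\dagger s_u)=\pi\ip{g}{a}=\ip{g}{\cI u}.
\end{equation}
If $\lambda_0f=0$, we may take $u=g$. The Cauchy--Schwarz inequality and~\eqref{eq:info.pp} then give
\begin{equation}\label{eq:CR}
\ip{g}{\cI g}\le\lambda_0f^2 .
\end{equation}

Define $Wf=\bar g$, a kernel from relay observations with $W1=1$ and $B=3$. By~\eqref{eq:info.relay} and~\eqref{eq:dual},
\[
\nu_P(Wf)=P_0g+\ip{g}{\cI u}=\lambda_{J_P}f,
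\]
so $(\nu_P,\lambda_{J_P})$ is matched. By~\eqref{eq:info.relay} and~\eqref{eq:CR}, $W$ is $1$-contracting at $(\nu_0,\lambda_0)$. Step 1 completes the proof. \qed

\subsection{Proofs of Corollaries~\ref{cor:ceiling} and~\ref{cor:binary}}

With $g$ as in Step 4 and $g_c=g-P_0g$, define a kernel from the $q$-benchmark by
\[
Wf(\emptyset)=\lambda_0f,\qquad Wf(y)=\lambda_0f+q^{-1}\cI g_c(y).
\]
Then $W1=1$. Since $\|g_c\|_\infty\le4\|f\|_\infty$ and $q\ge\pi$, we have $B\le1+4/q\le5/\pi$. The function $\cI g_c$ is centered, so by~\eqref{eq:dual}
\[
\mu_{q,P}(Wf)=\lambda_0f+\ip{g}{\cI u}=\lambda_{J_P}f .
\]
On centered functions $0\le\cI\le q_0$. By~\eqref{eq:CR},
\[
\Var_{\mu_{q,P_0}}(Wf)=\|\cI g_c\|^2/q\le(q_0/q)\ip{g_c}{\cI g_c}\le(q_0/q)\Var_{\lambda_0}(f).
\]
By the perturbation bound in Step 1, $(\mu_{q,P},\lambda_{J_P})$ is $(q_0/q)(1+3\eta)$-contracting. This constant is at most $1-\sigma+3\eta$, and~\eqref{eq:slack} holds. Corollary~\ref{cor:ceiling} follows from the two lemmas.

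Now let $Y$ be binary. The centered functions form a line, on which $\cI$ is multiplication by $q_0$. With $q=q_0$, the kernel above has $B\le5$ and is $1$-contracting at the reference pair. Step 1 gives the emulation in Corollary~\ref{cor:binary}(ii). The inclusion holds because $a=q_0u/\pi$, so that $|s_u|\le2q_0\|u\|_\infty/\pi$.

For Corollary~\ref{cor:binary}(i), use $W_q$ with $H=K'$ and $q=(1-\sigma)q_0$, so that $B\le3q_0/\pi$. For $J\in\cJ_\eta$,
\[
1-r^2(J)=\frac{\E_J\{Y-\E_0(Y\mid Z)\}^2}{\Var_P(Y)}\le(1+3\eta)(1-\rho^2).
\]
Hence $q/q^*(J)\le(1-\sigma)(1+3\eta)\le1-\sigma+3\eta$. Since~\eqref{eq:slack} holds, the two lemmas apply as in the proofs of Theorems~\ref{thm:est} and~\ref{thm:test}. \qed

\subsection{Proofs of Proposition~\ref{prop:adapt} and Corollary~\ref{cor:pilot}}

By Markov's inequality, the ball around $T_\pi$ contains $\theta=\theta(P)$ with probability at least $1-\alpha$. On this event $\|\wh\theta-\theta\|$ is at most the diameter of the ball, and also at most $\|\wh T_{\wh q}-\theta\|$.

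Suppose $q^*=q^*(J)\ge\pi$. Let $q_1$ be the largest power of $1/2$ not exceeding $\alpha q^*/2$. Then $q_1>\alpha q^*/4$, so $q_1$ is on the grid. By Theorem~\ref{thm:est}, for $q\le q_1$ the estimator $\wh T_q$ has bias at most $d(q)$ and variance at most $(q/q^*)d(q)^2$. Thus $\|\wh T_q-\theta\|\le2d(q)$ for all grid points $q\le q_1$, except on an event of probability at most
\[
\sum_{q\le q_1}q/q^*\le2q_1/q^*\le\alpha .
\]
Outside this event $q_1$ satisfies the condition defining $\wh q$, so $\wh q\ge q_1$. Then $\|\wh T_{\wh q}-\theta\|\le4d(q_1)+2d(q_1)\le6d(\alpha q^*/4)$.

For Corollary~\ref{cor:pilot}, condition on the pilot sample. Apply Theorem~\ref{thm:test} when its hypotheses hold, and use $0\le\wt\varphi\le1$ otherwise. \qed

\end{document}
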